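\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\kk{\mathbf{k}}
\def\d{\partial}
\def\tp{\otimes}
\def\dd{\mathfrak{d}}
\def\fe{\mathfrak{e}}
\def\ff{\mathfrak{f}}
\def\g{\mathfrak{g}}
\def\fs{\mathfrak{s}}
\def\fl{\mathfrak{l}}
\def\ft{\mathfrak{t}}
\def\m{\mathfrak{m}}
\def\fG{\mathfrak{G}}
\def\fJ{\mathfrak{J}}
\def\fS{\mathfrak{S}}
\def\fgl{\mathfrak{gl}}
\def\fsl{\mathfrak{sl}}
\def\fsp{\mathfrak{sp}}
\def\fcsp{\mathfrak{csp}}
\def\cB{\mathcal{B}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
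\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gc}{gc}
\DeclareMathOperator{\fil}{F}

\begin{document}

\title{Irreducible modules over arbitrary finite Lie pseudoalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a cocommutative Hopf algebra over an algebraically closed field of characteristic zero. We classify the finite irreducible modules over every finite Lie $H$-pseudoalgebra $L$. When $H=U(\dd)$, with $\dd$ of any dimension, such a module determines a homomorphism $L\to W(\dd)$. It is then either the pullback of the current of a module over a primitive pseudoalgebra, or a free tensor module twisted by a $1$-cocycle. The general case follows by Clifford theory. For simple $L$ and finite-dimensional $\dd$, the result adds a missing family of Hamiltonian modules to D'Andrea's list in arXiv:2005.07470.
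\end{abstract}

\maketitle

\section{Introduction}

Lie pseudoalgebras over a cocommutative Hopf algebra $H$ include Lie algebras, for $H=\kk$, and Lie conformal algebras, for $H=\kk[\d]$. When $H=U(\dd)$ and $\dim\dd<\infty$, Bakalov, D'Andrea and Kac \cite{BDK} proved that the finite simple ones are currents over either a simple Lie algebra or a \emph{primitive} pseudoalgebra of vector fields, of type W, S, H or K. They listed the finite irreducible modules over primitive pseudoalgebras in \cite{BDK1,BDK2,BDK3}, and D'Andrea \cite{D} treated the current pseudoalgebras over them.

Less is known without simplicity. For $\dim\dd<\infty$, \cite[Theorem 14.5]{BDK} describes the finite Lie pseudoalgebras that possess a faithful finite irreducible module, and a classification of modules over semisimple ones is announced in the introduction to that paper. Modules have been classified for semisimple Lie conformal algebras \cite{CK}, for those of rank two \cite{XHW}, and for a family of generalizations of $W(\dd)$ \cite{XTW}. In this paper $L$ is any finite Lie pseudoalgebra, and $H$ is any cocommutative Hopf algebra.

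The essential case is $H=U(\dd)$, where $\dd$ may be infinite-dimensional. Borrowing a word from Lie algebroids, we call any homomorphism $\alpha\colon L\to W(\dd)$, including zero, an \emph{anchor}. Section \ref{sanchor} attaches the following data to $\alpha$.
\begin{itemize}
\item[---] A subalgebra $\dd_\alpha\subset\dd$ of finite dimension $N$, and a primitive pseudoalgebra $A_\alpha\subset W(\dd_\alpha)$, such that $\alpha(L)=\Cur A_\alpha$. Both vanish if $\alpha=0$.
\item[---] The largest finite-dimensional semisimple Lie algebra $\g_\alpha$ such that $\alpha$ lifts to a surjection $L\to\alpha(L)\ltimes\Cur\g_\alpha$, and the semisimple Lie algebra
$$\fs_\alpha=(\dd_\alpha/\rad\dd_\alpha)\oplus\fl'\oplus\g_\alpha .$$
Here $\fl'=\fsl_N,\fsl_N,\fsp_N,\fsp_{N-1}$ in types W, S, H, K, and $\fl'=0$ if $\alpha=0$.
\item[---] The vector space $Z_\alpha$ of \emph{cocycles}: these are the maps $\lambda\colon L\to H$ such that $\alpha+\lambda\colon L\to W(\dd)\ltimes\Cur\kk$ is a homomorphism. A cocycle is \emph{current} if it comes from a $U(\dd_\alpha)$-linear map $A_\alpha\to U(\dd_\alpha)$.
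\item[---] An $L$-module structure $\cV_\alpha(E,\lambda)$ on $H\tp E$, for each finite-dimensional $\fs_\alpha$-module $E$ and each $\lambda\in Z_\alpha$.
\end{itemize}

\begin{maintheorem}
Let $\dd$ be a Lie algebra and $L$ a finite Lie $U(\dd)$-pseudoalgebra. Every finite irreducible $L$-module is isomorphic to exactly one of the following:
\begin{itemize}
\item[(a)] the pullback $\alpha^*\Cur T$, where $\alpha$ is a nonzero anchor and $T$ is a finite irreducible $A_\alpha$-module;
\item[(b)] $\cV_\alpha(E,\lambda)$, where $\alpha$ is any anchor, $E$ is a finite-dimensional irreducible $\fs_\alpha$-module, $\lambda\in Z_\alpha$, and either $\g_\alpha E\neq0$ or $\lambda$ is not current.
\end{itemize}
All these modules are finite and irreducible.
\end{maintheorem}

Here $T$ and $E$ are taken up to isomorphism, and the modules $T$ are those listed in \cite{BDK1,BDK2,BDK3}. Theorem \ref{tgroup} extends the classification to every cocommutative $H$. The space $Z_\alpha$ plays the role of the space of characters of a Lie algebra. For $\alpha=0$ it is $\Hom_H(L/[L,L],H)$. For $\alpha\ne0$ and $\dim\dd<\infty$ it is the solution space of a finite linear system (Proposition \ref{pbound}). We compute it whenever $\ker\alpha$ is perfect.

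For $L=\Cur H(\fe,\chi,\omega)$ we find that noncurrent modules are governed by the elements $t\in\dd\setminus\fe$ for which $[s,t]=0$ and $\ad_\chi t$ is \emph{conformally} symplectic (Theorem \ref{tsimple}). The main theorem of \cite{D} requires $\ad_\chi t$ to be symplectic, and Example \ref{exnew} is a rank one module absent from that list. This comparison concerns the arXiv version of \cite{D}; we have not seen the journal version. Our proofs do not rely on that theorem.

The method of singular vectors goes back to Rudakov \cite{R}, and tensor modules for pseudoalgebras to \cite{BDK1}. We combine them with Blattner's theorem on induction from the stabilizer of a module over an ideal \cite{Bl}. The key step, Proposition \ref{preduce}, shows that every finite irreducible module is pulled back from a current module over a finite-dimensional subalgebra of $\dd$. The structural results that we quote are collected in Section \ref{sprim}.

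\section{Hopf algebra preliminaries}

\subsection{Duals and straightening}\label{sdual}

The field $\kk$ is algebraically closed of characteristic zero. By Kostant's theorem, a cocommutative Hopf algebra has the form $H=U(\dd)\,\#\,\kk[\Gamma]$, for a Lie algebra $\dd$ and a group $\Gamma$. The group is arbitrary in Sections \ref{sdual}, \ref{sprel} and \ref{sgroup}, and trivial elsewhere. We write $\Delta h=h_{(1)}\tp h_{(2)}$ for the coproduct and $S$ for the antipode.

The commutative algebra $X=H^*$ is an $H$-bimodule by
$$\langle hx,f\rangle=\langle x,S(h)f\rangle,\qquad \langle xh,f\rangle=\langle x,fS(h)\rangle .$$
We topologize $X$ by the subspaces $C^\perp$, where $C\subset H$ is finite-dimensional. It is enough to use subcoalgebras $C$.

For a left $H$-module $V$, both $h\tp v\mapsto(h\tp1)\tp_Hv$ and $h\tp v\mapsto(1\tp h)\tp_Hv$ are bijections $H\tp V\to(H\tp H)\tp_HV$. Since $h\tp1=(1\tp S(h_{(1)}))\Delta(h_{(2)})$, every subcoalgebra $C$ satisfies
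\begin{equation}\label{estraight}
(C\tp1)\tp_HV=(1\tp S(C))\tp_HV .
\end{equation}

\subsection{The filtration attached to a subalgebra}\label{sfilt}

Let $H=U(\dd)$, with canonical filtration $\fil^pH$, and let $\m=1^\perp\subset X$. For a subalgebra $\fe\subset\dd$ put $H_\fe=U(\fe)$ and $X_\fe=H_\fe^*$. The divided power monomials $t^{(\mu)}$ in an ordered basis of a complement to $\fe$ give
$$H=\textstyle\bigoplus_\mu t^{(\mu)}H_\fe .$$
In particular $H$ and $H/H_\fe$ are free right $H_\fe$-modules. Dually, $X=\cO\,\widehat\tp\,X_\fe$ as algebras and right $H_\fe$-modules, where $\cO=\Sym(\dd/\fe)^*$ and $H_\fe$ acts on the second factor. The ideal $I=H_\fe^\perp$ equals $\cO_+\widehat\tp\,X_\fe$, where $\cO_+$ is the maximal ideal of $\cO$.

Put $H_{[p]}=(\fil^pH)H_\fe=H_\fe(\fil^pH)$. Then $H_{[p]}=(I^{p+1})^\perp$, and every open subspace of $X$ contains a power of $I$. The $H_{[p]}$ form an algebra filtration, whose associated graded algebra is the domain $U(\fe\ltimes\dd/\fe)$. Consequently
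\begin{equation}\label{egrow}
\text{if $h\neq0$ and $t\in\dd\setminus\fe$, then no $H_{[p]}$ contains all $ht^k$, $k\geq0$.}
\end{equation}

\section{Lie pseudoalgebra preliminaries}\label{sprel}

\subsection{Annihilation algebras}

We follow the definitions of \cite{BDK}. A pseudoalgebra or module is \emph{finite} if it is finitely generated over $H$. An \emph{irreducible} module is required to have a nonzero pseudoaction. Throughout, $L$ is a finite Lie $H$-pseudoalgebra with generators $a^1,\dots,a^n$.

The annihilation algebra $\cL=X\tp_HL$ is spanned by the elements $a_x=x\tp_Ha$. If $[a*b]=\sum_i(f_i\tp g_i)\tp_Hc_i$, then $[a_x,b_y]=\sum_i(c_i)_{(xf_i)(yg_i)}$, and $H$ acts by $h\,a_x=a_{hx}$. A subspace of $\cL$ is \emph{open} if it contains all $a^i_x$ with $x$ in some $C^\perp$. Open subspaces have finite codimension.

Continuous linear maps from $\cL$ to a discrete vector space $Y$ correspond to $H$-linear maps $L\to H\tp Y$. The map $a\mapsto\sum f_i\tp y_i$ corresponds to
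\begin{equation}\label{edual}
a_x\mapsto\textstyle\sum_i\langle x,S(f_i)\rangle\,y_i .
\end{equation}
We thus identify continuous functionals on $\cL$ with elements $\phi\in\Hom_H(L,H)$. Composing $\phi$ with the action of $h\in H$ on $\cL$ gives $\phi h\colon a\mapsto\phi(a)h$.

If $V$ is an $L$-module and $a*v=\sum(h_i\tp1)\tp_Hv_i$, put $a_xv=\sum\langle x,S(h_i)\rangle v_i$. This identifies $L$-modules with $H$-modules carrying an action of $\cL$ that satisfies $h(uv)=(h_{(1)}u)(h_{(2)}v)$ and is \emph{continuous}, meaning that each vector has an open annihilator. See \cite[Section 9]{BDK}; the verification is formal and needs no finiteness of $H$. When $H=U(\dd)$, these are the modules over $\widetilde\cL=\dd\ltimes\cL$ on which $\cL$ acts continuously.

\subsection{Finiteness}

For $\cU\subset\cL$, let $V^\cU$ be the space of vectors killed by $\cU$. If $V$ is irreducible then $V^\cL=0$. The next lemma extends \cite[Lemma 14.4]{BDK} to arbitrary $H$.

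\begin{lemma}\label{ladm}
Let $V$ be a finite $L$-module with $V^\cL=0$. Then $V$ embeds in a free $H$-module, and $\dim V^\cU<\infty$ for every open subspace $\cU\subset\cL$.
\end{lemma}
\begin{proof}
Identify $(1\tp h)\tp_Hw$ with $h\tp w$. Then $v\mapsto(a^i*v)_i$ is an injective $H$-linear map from $V$ to the free module $(H\tp V)^n$. As $V$ is finite, its image lies in $(H\tp Y)^n$ with $\dim Y<\infty$. There is a finite-dimensional subcoalgebra $C$ such that $a^i*v\in(C\tp1)\tp_HV$ for all $v\in V^\cU$ and all $i$. By \eqref{estraight}, $V^\cU$ embeds in $(S(C)\tp Y)^n$.
\end{proof}

If $M$ is a simple module over a Lie algebra acting on $V$, we denote by $V[M]$ the sum of all copies of $M$ in $V$.

\begin{lemma}\label{lsimple}
Let $V$ be as in Lemma \ref{ladm}. Every nonzero $\cL$-submodule of $V$ contains a simple one. If $M\subset V$ is a simple $\cL$-submodule, then $\End_\cL M=\kk$ and $V[M]$ has finite length.
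\end{lemma}
\begin{proof}
Take $v\neq0$ and let $N_k=\fil^kU(\cL)\,v$. Since $\dim N_1<\infty$, the subspace $\cU=\Ann N_1$ is open, and $[\cU,\cL]\subset\Ann v$. For $u\in\Ann v$ we have
$$u\,y_1\cdots y_kv=\textstyle\sum_i y_1\cdots[u,y_i]\cdots y_kv .$$
This shows first that $\Ann v$ preserves each $N_k$, and then that $\cU N_k\subset N_{k-1}$. So $Y^\cU\neq0$ for every nonzero submodule $Y\subset U(\cL)v$. Choose $Y$ with $\dim Y^\cU$ minimal. Then $U(\cL)Y^\cU$ is simple.

Evaluation at $0\neq m\in M$ embeds $\Hom_\cL(M,V)$ in the finite-dimensional space $V^{\Ann m}$. Both remaining claims follow.
\end{proof}

\subsection{Induction from a stabilizer}

Let $\fJ$ be an ideal of a Lie algebra $\fG$, and $M$ a simple $\fJ$-module with $\End_\fJ M=\kk$. The \emph{stabilizer} $\fS$ of $M$ consists of the $y\in\fG$ for which some $\tau\in\End M$ satisfies
$$[y,u]m=\tau um-u\tau m\qquad(u\in\fJ,\ m\in M).$$
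It is a subalgebra containing $\fJ$. The span of the \emph{matrix coefficients} $u\mapsto\ell(um)$, where $m\in M$ and $\ell\in M^*$, is stable under composition with $\ad y$ for $y\in\fS$. The following is a form of Blattner's theorem \cite{Bl}. We include a proof because our algebras are infinite-dimensional.

\begin{lemma}\label{lblattner}
\textup{(i)} Let $P$ be an $\fS$-module with $P=P[M]$. Every nonzero $\fJ$-submodule of $\Ind_\fS^\fG P$ meets $P$. Hence $P$ is the $\fJ$-socle of $\Ind_\fS^\fG P$, and the latter is irreducible if and only if $P$ is.

\textup{(ii)} If $V$ is a $\fG$-module, then $V[M]$ is $\fS$-stable and $\Ind_\fS^\fG V[M]\to V$ is injective. If $V[M]$ is nonzero of finite length, some subspace of it generates an irreducible $\fG$-submodule.
\end{lemma}
\begin{proof}
(i) Write $P=\Pi\tp M$ as a $\fJ$-module. The PBW filtration $T_k$ of the induced module is $\fJ$-stable, and $T_k/T_{k-1}=\Sym^k(\fG/\fS)\tp\Pi\tp M$ with $\fJ$ acting on the last factor. Given a nonzero $\fJ$-submodule $Y$, take the least $k$ with $Y\cap T_k\neq0$, and suppose $k\geq1$. Then $Y\cap T_k$ embeds in $T_k/T_{k-1}$, so it contains a copy of $M$. The inclusion of this copy has the form $m\mapsto\tilde q\tp m+\kappa(m)$, where $\kappa(m)\in T_{k-1}$ and $\tilde q$ lifts a nonzero $q\in\Sym^k(\fG/\fS)\tp\Pi$. Let $\{y_i\}$ be a basis of a complement to $\fS$. Modulo $T_{k-2}$, the $\fJ$-linearity of the inclusion reads
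$$\sum_i\frac{\d q}{\d y_i}\tp[y_i,u]m=u\kappa(m)-\kappa(um).$$
Applying a functional $\ell$ on $\Sym^{k-1}(\fG/\fS)\tp\Pi$ gives $\sum_i\ell(\d q/\d y_i)\,y_i\in\fS$. So all $\d q/\d y_i$ vanish and $q=0$, a contradiction.

(ii) If $j\colon M\to V$ is $\fJ$-linear and $y\in\fS$, then $m\mapsto y\,j(m)-j(\tau m)$ is $\fJ$-linear too. So $V[M]$ is $\fS$-stable, and injectivity follows from (i). For the last claim, induce a minimal nonzero $\fS$-submodule of $V[M]$.
\end{proof}

\section{Primitive Lie pseudoalgebras}\label{sprim}

For a Lie algebra $\g$, let $a\mapsto\bar a$ be the projection $\dd\oplus\g\to\dd$. The Lie pseudoalgebra $W(\dd)\ltimes\Cur\g$ is $H\tp(\dd\oplus\g)$, with
\begin{align*}
[(f\tp a)*(g\tp b)]={}&(f\tp g)\tp_H(1\tp[a,b])\\
&-(f\tp g\bar a)\tp_H(1\tp b)+(f\bar b\tp g)\tp_H(1\tp a).
\end{align*}
For $\g=0$ this is $W(\dd)$. The annihilation algebra is $X\tp(\dd\oplus\g)$. Put $\ev(x\tp a)=\langle x,1\rangle a$. Since $\langle\d x,1\rangle=\langle x\d,1\rangle$ for $\d\in\dd$, the bracket formula gives
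\begin{equation}\label{eev}
\ev\bigl([w,w']+\overline{\ev w}\cdot w'-\overline{\ev w'}\cdot w\bigr)=[\ev w,\ev w'] .
\end{equation}

Let $\fe$ have finite dimension $N>0$. The \emph{primitive} pseudoalgebras $B\subset W(\fe)$ are $W(\fe)$, $S(\fe,\chi)$ with $N\geq3$, $H(\fe,\chi,\omega)$ and $K(\fe,\theta)$. The Hamiltonian one is freely generated by an element $e$ with
\begin{equation}\label{eham}
[e*e]=(r+s\tp1-1\tp s)\tp_He,\qquad e=-r+1\tp s\in W(\fe).
\end{equation}
Here $r\in\bigwedge^2\fe$ is the inverse of the nondegenerate form $\omega$, and $s=(\chi\tp\id)r$. We shall use four known facts.

\begin{itemize}
\item[(P1)] \cite[Section 13]{BDK} If $\dim\dd<\infty$, every nonzero subalgebra of $W(\dd)$ is simple. It equals $H\tp_{H_\fe}B\subset H\tp\fe$ for some subalgebra $\fe\subset\dd$ and some primitive $B\subset W(\fe)$.

\item[(P2)] \cite[Section 13]{BDK} If $\dim\dd<\infty$, a finite Lie pseudoalgebra without nonzero abelian ideals is a direct sum of pseudoalgebras, each of which either embeds in $W(\dd)$ or has an ideal $\Cur\g$ with $\g$ finite-dimensional simple.

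\item[(P3)] \cite[Sections 6 and 8]{BDK} The annihilation algebra $\cB$ of a primitive $B$ is $W_N$, $S_N$, the Poisson algebra $P_N$, or $K_N$. In the standard grading its degree zero part $\fl$ is $\fgl_N$, $\fsl_N$, $\fsp_N$ or $\fcsp_{N-1}$. The composite $\nu\colon\cB\to X_\fe\tp\fe\xrightarrow{\ev}\fe$ vanishes on $\cB^{\geq0}$.

\item[(P4)] \cite{BDK1,BDK2,BDK3} Let $\cN(B)=\{\nu(u)+u\mid u\in\cB\}\subset\fe\ltimes\cB$. Its continuous finite-dimensional irreducible modules are those of a quotient isomorphic to $\fe\oplus\fl$. In type H, $\fe$ is to be replaced here by an extension of $\fe$ by a one-dimensional ideal. Every finite irreducible $B$-module is a quotient of a module induced from one of these.
\end{itemize}

By (P4), the largest semisimple quotient of $\cN(B)$ by an open ideal is
$$\fs(B)=(\fe/\rad\fe)\oplus[\fl,\fl].$$

\section{The current functor}

Let $\fe\subset\dd$ be a subalgebra and $B$ a Lie $H_\fe$-pseudoalgebra, with annihilation algebra $\cB$. The current pseudoalgebra $\Cur B=H\tp_{H_\fe}B$ has annihilation algebra $X\tp_{H_\fe}B$. Restriction $X\to X_\fe$ maps the latter onto $\cB$ by an $\fe$-equivariant homomorphism. Hence a homomorphism $\varphi\colon L\to\Cur B$ gives a homomorphism $\fe\ltimes\cL\to\fe\ltimes\cB$. For a $B$-module $T$, the pullback of $\Cur T=H\tp_{H_\fe}T$ is
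$$\varphi^*\Cur T=\Ind_{\fe\ltimes\cL}^{\widetilde\cL}T .$$

\begin{lemma}\label{lcoeff}
Write $\varphi(a)=\sum_\mu t^{(\mu)}\tp_{H_\fe}a_\mu$, and let $B_1$ be the $H_\fe$-span of all $a_\mu$, $a\in L$. Then $B_1$ is a finite subalgebra of $B$, we have $\varphi(L)\subset\Cur B_1$, and $\cL\to\cB_1$ is surjective.
\end{lemma}
\begin{proof}
$B_1$ is the smallest submodule with $\varphi(L)\subset H\tp_{H_\fe}B_1$, so it is generated by the finitely many nonzero $a^i_\mu$. We have
$$(H\tp H)\tp_H\Cur B=\textstyle\bigoplus_{\mu,\mu'}(t^{(\mu)}\tp t^{(\mu')})\cdot(H_\fe\tp H_\fe)\tp_{H_\fe}B ,$$
and likewise for $B_1$. The components of $[\varphi(a)*\varphi(b)]$ are the brackets $[a_\mu*b_{\mu'}]$, so $B_1$ is a subalgebra. Finally, $a_x$ maps to $\sum_\mu(xt^{(\mu)})|_{H_\fe}\tp_{H_\fe}a_\mu$. The restrictions $(xt^{(\mu)})|_{H_\fe}$ can be prescribed independently, since the $S(t^{(\mu)})$ form a basis of $H$ as a left $H_\fe$-module.
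\end{proof}

\begin{lemma}\label{lstab}
Let $M$ be a nontrivial continuous simple $\cL$-module with $\End_\cL M=\kk$. Suppose that, for some $p$, all its matrix coefficients $\phi$ satisfy $\phi(a^i)\in H_{[p]}$ for all $i$. Then the stabilizer of $M$ in $\widetilde\cL$ lies in $\fe\ltimes\cL$.
\end{lemma}
\begin{proof}
The stabilizer contains $\cL$. If it contains $t\in\dd$, the span of the matrix coefficients is stable under $\phi\mapsto\phi t$. Choose $\phi$ and $i$ with $\phi(a^i)\neq0$ and apply \eqref{egrow}.
\end{proof}

The next statement generalizes \cite[Corollary 6.1]{D}.

\begin{proposition}\label{pcur}
Let $T$ be a continuous irreducible $\fe\ltimes\cL$-module, finitely generated over $H_\fe$, with $\cL T\neq0$. Then $V=\Ind_{\fe\ltimes\cL}^{\widetilde\cL}T$ is a finite irreducible $L$-module, and $T=H_\fe\cdot\soc_\cL V$.
\end{proposition}
\begin{proof}
The identity $u(hv)=h_{(1)}(S(h_{(2)})u)v$ shows that $V=H\tp_{H_\fe}T$ is continuous, hence a finite $L$-module. The filtration $H_{[p]}\tp_{H_\fe}T$ is $\cL$-stable, and its quotients are direct sums of copies of $T$. Since $T^\cL=0$, we get $V^\cL=0$. By Lemma \ref{lsimple}, $T$ contains a simple $\cL$-module $M$ with scalar endomorphisms.

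Write $T=H_\fe Y$ with $\dim Y<\infty$. The functionals $u\mapsto\ell(uy)$, for $y\in Y$ and $\ell\in T^*$, vanish on $\Ann Y$, so they span a finite-dimensional space $\Phi$. By the identity above, all matrix coefficients of $M$ lie in $\Phi H_\fe$. Lemma \ref{lstab} now shows that the stabilizer $\fS$ of $M$ lies in $\fe\ltimes\cL$. By Lemma \ref{lblattner}, $T=\Ind_\fS^{\fe\ltimes\cL}T[M]$ and $T[M]$ is $\fS$-irreducible. By the same lemma, $V=\Ind_\fS^{\widetilde\cL}T[M]$ is irreducible with $\cL$-socle $T[M]$.
\end{proof}

\section{Anchors and tensor modules}\label{sanchor}

\subsection{Anchors}

\begin{lemma}\label{llift}
Let the $H$-linear map $\beta\colon L\to W(\dd)\ltimes\Cur\g$ correspond under \eqref{edual} to $(\nu,\rho)\colon\cL\to\dd\oplus\g$. Then $\beta$ is a homomorphism if and only if $\cN=\{\nu(u)+u\mid u\in\cL\}$ is a subalgebra of $\widetilde\cL$ and $\nu(u)+u\mapsto\rho(u)$ is a homomorphism $\cN\to\g$.
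\end{lemma}
\begin{proof}
The induced map $\beta_*\colon\cL\to X\tp(\dd\oplus\g)$ is $\dd$-equivariant, and $\psi=(\nu,\rho)$ equals $\ev\circ\beta_*$. The two conditions on $\cN$ together say that
$$\psi\bigl([u,u']+\nu(u)u'-\nu(u')u\bigr)=[\psi(u),\psi(u')].$$
By \eqref{eev}, this means that $\ev$ kills all elements $\beta_*[u,u']-[\beta_*u,\beta_*u']$. For $u=a_x$ and $u'=b_y$, the value of $\ev$ on this element is obtained from
$$((\id\tp\id)\tp_H\beta)[a*b]-[\beta(a)*\beta(b)]\in H\tp H\tp(\dd\oplus\g)$$
by pairing the first two factors with $x\circ S$ and $y\circ S$. It vanishes for all $x,y$ exactly when this difference is zero.
\end{proof}

Taking $\g=0$, anchors $\alpha$ correspond to the subalgebras
$$\cN_\alpha=\{\nu_\alpha(u)+u\mid u\in\cL\}$$
with $\nu_\alpha\colon\cL\to\dd$ continuous. We have $\widetilde\cL=\dd\oplus\cN_\alpha$, and we give $\cN_\alpha$ the topology of $\cL$. Continuous homomorphisms $\cN_\alpha\to\g$ correspond to lifts of $\alpha$ to $W(\dd)\ltimes\Cur\g$.

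The image $\dd_\alpha$ of $\nu_\alpha$ is finite-dimensional. It is a subalgebra, being the projection of $\cN_\alpha$ to $\dd$, and it is the smallest subspace with $\alpha(L)\subset H\tp\dd_\alpha$. Put $H_\alpha=U(\dd_\alpha)$.

\begin{proposition}\label{pimage}
If $\alpha\neq0$, then $\alpha(L)=\Cur A_\alpha$ for a primitive $A_\alpha\subset W(\dd_\alpha)$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lcoeff} to $\alpha\colon L\to\Cur W(\dd_\alpha)$, and call the resulting subalgebra $A_\alpha$. By (P1) and the minimality of $\dd_\alpha$, it is simple and primitive. By Proposition \ref{pcur}, applied to the adjoint module $T=A_\alpha$, the $L$-module $\Cur A_\alpha$ is irreducible. Its nonzero submodule $\alpha(L)$ is therefore all of it.
\end{proof}

For $\alpha=0$ put $A_\alpha=0$. Let $\cI_\alpha$ be the kernel of the surjection from $\cL$ to the annihilation algebra of $A_\alpha$. It is an ideal of $\dd_\alpha\ltimes\cL=\dd_\alpha\oplus\cN_\alpha$ contained in $\cN_\alpha$, and $\cN_\alpha/\cI_\alpha=\cN(A_\alpha)$. By right exactness of the tensor product, $\cI_\alpha$ is spanned by
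\begin{itemize}
\item[---] the ideal $\cK_\alpha$ spanned by the $a_x$ with $a\in\ker\alpha$, and
\item[---] the $a_x$ with $\alpha(a)\in A_\alpha$ and $x\in I=H_\alpha^\perp$.
\end{itemize}
Thus $\phi\in\Hom_H(L,H)$ vanishes on $\cI_\alpha$ exactly when
\begin{equation}\label{ecurrent}
\phi(\ker\alpha)=0\quad\text{and}\quad\phi(\alpha^{-1}A_\alpha)\subset H_\alpha ,
\end{equation}
that is, when it comes from an $H_\alpha$-linear map $A_\alpha\to H_\alpha$. We then call $\phi$ \emph{current}.

\subsection{Tensor modules}

For a continuous finite-dimensional $\cN_\alpha$-module $R$, put
$$\cV_\alpha(R)=\Ind_{\cN_\alpha}^{\widetilde\cL}R=H\tp R .$$
Suppose that the corresponding lift $L\to W(\dd)\ltimes\Cur\fgl(R)$ sends $a$ to $\sum f_i\tp\d_i+\sum g_j\tp b_j$. Writing $u=(\nu_\alpha(u)+u)-\nu_\alpha(u)$, we obtain the pseudoaction
\begin{equation}\label{etensor}
a*(1\tp v)=\sum_j(g_j\tp1)\tp_H(1\tp b_jv)-\sum_i(f_i\tp1)\tp_H(\d_i\tp v).
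\end{equation}

\begin{proposition}\label{pirr}
If $R$ is irreducible and $\cI_\alpha R\neq0$, then $V=\cV_\alpha(R)$ is irreducible, and $R$ is the $\cI_\alpha$-socle of $H_\alpha\cdot\soc_\cL V$.
\end{proposition}
\begin{proof}
Let $M\subset R$ be a simple $\cI_\alpha$-submodule. By Lemma \ref{lblattner}(ii), $R$ is induced from the stabilizer of $M$ in $\cN_\alpha$. As $\dim R<\infty$, this stabilizer is $\cN_\alpha$ and $R=R[M]$. In particular $M$ is nontrivial.

Suppose that some nonzero $\d\in\dd_\alpha$ stabilizes $M$. The matrix coefficients of $M$ span a nonzero finite-dimensional $\d$-stable space of functionals on $\cI_\alpha$, and they are restrictions of continuous functionals on $\cL$. So there are a noncurrent $\phi$ and a nonzero polynomial $p$ such that $\phi\,p(\d)$ is current. This contradicts \eqref{ecurrent}, because $H$ and $H/H_\alpha$ are torsion-free right $H_\alpha$-modules.

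Hence the stabilizer of $M$ in $\dd_\alpha\ltimes\cL$ is $\cN_\alpha$. By Lemma \ref{lblattner}(i), $T=\Ind_{\cN_\alpha}^{\dd_\alpha\ltimes\cL}R$ is irreducible with $\cI_\alpha$-socle $R$. Now apply Proposition \ref{pcur}.
\end{proof}

\subsection{Finite-dimensional representations of $\cN_\alpha$}

By Lemma \ref{llift} with $\g=\kk$, the continuous characters of $\cN_\alpha$ form the space $Z_\alpha$ of all $\lambda\in\Hom_H(L,H)$ satisfying
\begin{equation}\label{ecocycle}
((\id\tp\id)\tp_H\lambda)[a*b]=(\lambda(a)\tp1)\,\sigma\alpha(b)-(1\tp\lambda(b))\,\alpha(a).
\end{equation}
This is an equality in $H\tp H$: we regard $W(\dd)=H\tp\dd$ as a subspace of $H\tp H$, and $\sigma$ is the flip.

\begin{proposition}\label{pfd}
There is a surjective lift $L\to\alpha(L)\ltimes\Cur\g_\alpha$ of $\alpha$, with $\g_\alpha$ finite-dimensional semisimple, through which all other such lifts factor. The largest semisimple quotient of $\cN_\alpha$ by an open ideal is $\fs_\alpha=\fs(A_\alpha)\oplus\g_\alpha$, where $\fs(0)=0$.

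Every continuous finite-dimensional irreducible $\cN_\alpha$-module is $E\tp\kk_\lambda$, for a unique irreducible $\fs_\alpha$-module $E$ and a unique $\lambda\in Z_\alpha$. The ideal $\cI_\alpha$ kills it if and only if $\g_\alpha E=0$ and $\lambda$ is current.
\end{proposition}
\begin{proof}
Consider continuous surjections $\rho$ from $\cN_\alpha$ onto finite-dimensional simple Lie algebras. The $p$-th term of the lower central series of $\cI_\alpha/\cK_\alpha$ lies in the image of $I^p\tp_{H_\alpha}A_\alpha$. So if $\rho(\cK_\alpha)=0$, then $\rho(\cI_\alpha)$ is a nilpotent ideal, hence zero, and $\rho$ factors through $\fs(A_\alpha)$.

Now let $\rho_i\colon\cN_\alpha\to\g_i$, $1\le i\le k$, have distinct kernels and be nonzero on $\cK_\alpha$. They define a lift $\beta\colon L\to\alpha(L)\ltimes\bigoplus_i\Cur\g_i$. Through $\beta$ and the adjoint action, each $\Cur\g_i$ is an $L$-module. Comparing with \eqref{etensor}, it is $\cV_\alpha(\g_i\tp\kk_\delta)$, where $\delta(a)=\sum f_j\d_j$ if $\alpha(a)=\sum f_j\tp\d_j$. As $\delta$ vanishes on $\cK_\alpha$, Proposition \ref{pirr} shows that these modules are irreducible and pairwise nonisomorphic. The submodule $\beta(\ker\alpha)$ of their sum projects nontrivially to each of them, so it is the whole sum. Thus $\beta$ is surjective.

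In particular the free $H$-module $H\tp\bigoplus\g_i$ is a quotient of $L$, whence $\sum\dim\g_i\leq n$. So we may take $k$ maximal and put $\g_\alpha=\bigoplus\g_i$. The map $\cN_\alpha\to\fs_\alpha$ sends both $\cK_\alpha$ and $\cI_\alpha$ onto $\g_\alpha$. It is therefore surjective, and every $\rho$ factors through it. Any surjective lift to $\alpha(L)\ltimes\Cur\g$, with $\g$ semisimple, sends $\cK_\alpha$ onto $\g$, so it factors through $\beta$.

Finally, an irreducible Lie algebra of matrices is a sum of a semisimple ideal and a space of scalars. This gives $E$ and $\lambda$, the latter being the normalized trace. If $\cI_\alpha$ kills $E\tp\kk_\lambda$, then $\lambda(\cI_\alpha)=0$ by taking traces, and then $\g_\alpha E=0$. The converse is clear.
\end{proof}

We write $\cV_\alpha(E,\lambda)=\cV_\alpha(E\tp\kk_\lambda)$. Its pseudoaction is that of $\cV_\alpha(E)$, given by \eqref{etensor}, plus the term $(\lambda(a)\tp1)\tp_H(1\tp v)$.

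\begin{proposition}\label{pbound}
Let $\alpha\ne0$. Choose $m\geq1$ such that $\alpha(a^i)\in\fil^mH\tp\dd$ and $[a^i*a^j]\in(\fil^mH\tp1)\tp_HL$ for all $i,j$. Then $\lambda(a^j)\in\fil^{3m}H$ for all $\lambda\in Z_\alpha$ and all $j$. In particular $Z_\alpha$ is finite-dimensional if $\dd$ is.
\end{proposition}
\begin{proof}
Fix $i$ with $\alpha(a^i)\neq0$, and let $z$ be the common value of the two sides of \eqref{ecocycle} at $a=a^i$, $b=a^j$. An element $x\in\m$ acts on $H$ by $h\mapsto\langle x,h_{(1)}\rangle h_{(2)}$. Let $p,q$ be the resulting operators on the two factors of $H\tp H$. Then $p-q$ maps $(\fil^kH\tp1)\Delta(H)$ into $(\fil^{k-1}H\tp1)\Delta(H)$. So the left side of \eqref{ecocycle} gives $(p-q)^{m+1}z=0$, and the right side gives $(pq)^{m+1}z=0$.

These two coprime binary forms generate an ideal containing all forms of degree $3m+2$. Hence $q^{3m+2}z=0$ for every $x\in\m$, and by polarization $z\in H\tp\fil^{3m+1}H$. The first term on the right of \eqref{ecocycle} lies in this space, so $(1\tp\lambda(a^j))\alpha(a^i)$ does too. The bound follows.
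\end{proof}

\section{Exceptional representations}\label{sexc}

Let $\fe\subset\dd$ have finite dimension $N$, let $B\subset W(\fe)$ be primitive, and let $\alpha$ be the inclusion of $L=\Cur B$ in $W(\dd)$. In type H, define, as in \cite{D},
$$\ad_\chi t\colon\fe\to\dd,\qquad(\ad_\chi t)(\d)=[t,\d]+\chi(\d)t\qquad(t\in\dd).$$
Put $\fcsp(\fe,\omega)=\fsp(\fe,\omega)\oplus\kk\id$, and
$$\ft=\{t\in\dd\mid[s,t]=0,\ \ad_\chi t\text{ preserves $\fe$ and lies in }\fcsp(\fe,\omega)\}.$$
For $t\in\ft$ let $c(t)=-\frac2N\tr\ad_\chi t$.

\begin{proposition}\label{pexc}
In types \textup{W, S, K} every $\lambda\in Z_\alpha$ is current. In type \textup{H}, $Z_\alpha$ consists of the maps $\lambda_t\colon e\mapsto t+c(t)$, $t\in\ft$, and $\lambda_t$ is current if and only if $t\in\fe$.
\end{proposition}
\begin{proof}
In types W, S, K we argue as in \cite[Proposition 6.1]{D}. Every graded component of $\cB$ lies in $[\cB^{\geq0},\cB]$. For $S_N$, each component is a nontrivial irreducible $\fsl_N$-module. For $W_N$ and $K_N$, use the Euler field in nonzero degrees, and $\cB^0=[\cB^1,\cB^{-1}]$, respectively $\cB^0=[\cB^2,\cB^{-2}]$. By Section \ref{sfilt}, $\cL=\cO\,\widehat\tp\,\cB$ with an $\cO$-bilinear bracket, and $\cI_\alpha=\cO_+\widehat\tp\,\cB$. By (P3), $1\tp\cB^{\geq0}\subset\cN_\alpha$. So $[\cN_\alpha,\cI_\alpha]$ is dense in $\cI_\alpha$, and continuous characters of $\cN_\alpha$ vanish on $\cI_\alpha$.

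In type H, $\lambda$ is determined by an arbitrary element $f=\lambda(e)\in H$. By \eqref{eham}, condition \eqref{ecocycle} becomes
\begin{equation}\label{ef}
(r+s\tp1-1\tp s)\Delta(f)=(f\tp1)(r+s\tp1)+(1\tp f)(r-1\tp s).
\end{equation}
If $f\ne0$ has leading symbol $p$, then $r(\Delta p-p\tp1-1\tp p)=0$ in the domain $\Sym\dd\tp\Sym\dd$. So $p$ has degree one, and $f=t+c$ with $t\in\dd$ and $c\in\kk$. The left side of \eqref{ef} minus the right side is now
$$-\bigl([\Delta t,r]+t\tp s-s\tp t+cr\bigr)+[s,t]\tp1-1\tp[s,t].$$
With $D=\ad_\chi t$ we have $[\Delta t,r]+t\tp s-s\tp t=(D\tp\id+\id\tp D)r$. Thus \eqref{ef} says that $[s,t]=0$ and $(D\tp\id+\id\tp D)r=-cr$. As $r$ is nondegenerate on $\fe$, the latter means that $D$ preserves $\fe$ and $D+\frac c2\id\in\fsp(\fe,\omega)$. This is equivalent to $t\in\ft$ and $c=c(t)$. The last claim is \eqref{ecurrent}.
\end{proof}

\begin{example}\label{exnew}
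Let $\fe$ be abelian with basis $\d_1,\d_2$, and take $r=\d_1\tp\d_2-\d_2\tp\d_1$ and $s=0$. Let $\dd=\kk t\ltimes\fe$ with $[t,\d_i]=\d_i$. Then $\Delta(t)\,r=r\,\Delta(t)+2r$, so $f=t-2$ solves \eqref{ef}. Accordingly
$$e*1=\bigl(r+(t-2)\tp1\bigr)\tp_H1$$
makes $H$ a module over $\Cur H(\fe,0,\omega)$. By Theorem \ref{tmain} it is irreducible and is not a current module. No element of $\dd\setminus\fe$ acts symplectically on $\fe$, so in this case the list in \cite[Theorem 11.1]{D} contains only current modules.
\end{example}

\begin{remark}
By \eqref{ecocycle}, every $\lambda\in Z_\alpha$ vanishes on $[\ker\alpha,\ker\alpha]$. So for any $L$ and any $\alpha\neq0$ with perfect kernel, $Z_\alpha$ is given by Proposition \ref{pexc} applied to $\alpha(L)$. This covers the semidirect sums $\Cur B\ltimes\Cur\g$ with $\g$ semisimple, and their direct sums.
\end{remark}

\section{Singular vectors}

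We say that $\alpha$ is an \emph{anchor of the module} $V$ if $V$ contains a nonzero finite-dimensional $\cN_\alpha$-stable subspace. Such a subspace takes the place of the space of singular vectors in \cite{BDK1,BDK2,BDK3}. To find one, we first pass to a finite-dimensional subalgebra of $\dd$.

\begin{proposition}\label{preduce}
Let $V$ be a finite irreducible $L$-module. There are a finite-dimensional subalgebra $\ff\subset\dd$, a finite Lie $H_\ff$-pseudoalgebra $L_1$, a faithful finite irreducible $L_1$-module $V_1$, and a homomorphism $\varphi\colon L\to\Cur L_1$, such that $V=\varphi^*\Cur V_1$. Moreover $\cL\to\cL_1$ is surjective, and $V_1$ contains a simple $\cL_1$-module $M$ whose stabilizer is all of $\ff\ltimes\cL_1$.
\end{proposition}
\begin{proof}
By Lemma \ref{lsimple}, choose a simple $\cL$-submodule $M\subset V$. Its stabilizer has the form $\ff\ltimes\cL$. Put $V_1=V[M]$. By Lemma \ref{lblattner}, $V_1$ is irreducible over $\ff\ltimes\cL$, and $V=H\tp_{H_\ff}V_1$. Since $H$ is free over $H_\ff$ and $V$ is finite, $V_1$ is finitely generated over $H_\ff$.

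We show that $\dim\ff<\infty$. As $V_1$ has finite length over $\cL$, a finite-dimensional subspace $Y$ generates it over $\cL$. Put $N_k=\fil^kU(\cL)\,Y$. By PBW, $\dim N_k=O(k^d)$, where $d$ is the codimension of $\Ann Y$ in $\cL$. Let $\d_1,\dots,\d_l\in\ff$ be linearly independent, and choose $c\geq1$ with all $\d_iY\subset N_c$. Then $\d_iN_k\subset N_{k+c}$. By Lemma \ref{ladm}, $V$ is torsion-free. So the ordered monomials of degree at most $k$ in the $\d_i$ send a nonzero vector of $Y$ to $\binom{k+l}{l}$ independent vectors in $N_{ck}$. Hence $l\leq d$.

Let $\gc V_1$ be the Lie $H_\ff$-pseudoalgebra of pseudolinear endomorphisms of $V_1$ \cite[Section 10]{BDK}, and let $t^{(\mu)}$ be as in Section \ref{sfilt}, for the subalgebra $\ff$. Since $\cL V_1\subset V_1$, for $a\in L$ and $v\in V_1$ we can write uniquely
$$a*v=\textstyle\sum_\mu(t^{(\mu)}\tp1)\,a_\mu(v),\qquad a_\mu(v)\in(H_\ff\tp H_\ff)\tp_{H_\ff}V_1 .$$
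Each $a_\mu$ lies in $\gc V_1$, and almost all of them vanish because $V_1$ is finite. The element $\varphi(a)=\sum t^{(\mu)}\tp_{H_\ff}a_\mu$ of $\Cur\gc V_1$ acts on $V=\Cur V_1$ as $a$ does. By uniqueness of the decomposition, $\Cur\gc V_1$ acts faithfully on $V$, so $\varphi$ is a homomorphism. Take for $L_1\subset\gc V_1$ the subalgebra given by Lemma \ref{lcoeff}.
\end{proof}

\begin{theorem}\label{tanchor}
Every finite irreducible $L$-module $V$ has exactly one anchor.
\end{theorem}
\begin{proof}
\emph{Existence.} Keep the notation of Proposition \ref{preduce}, and put $\fG=\ff\ltimes\cL_1$. It is enough to find a nonzero finite-dimensional $R\subset V_1$, stable under a subalgebra $\fS\subset\fG$ with $\ff+\fS=\fG$. Indeed, for each $u\in\cL$ there is then some $\nu(u)\in\dd$ such that $\nu(u)+u$ preserves $R$. It is unique because $V$ is torsion-free. So the subalgebra of $\widetilde\cL$ preserving $R$ is the graph of a linear map $\nu$. This map is continuous, since it vanishes on $\Ann R$. By Lemma \ref{llift}, the graph is some $\cN_\alpha$.

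As $H_\ff$ is Noetherian, every nonzero ideal $J\subset L_1$ is finite. Its annihilation algebra $\cJ$ satisfies $V_1^\cJ=0$, since $V_1$ is faithful and irreducible. So Lemmas \ref{ladm} and \ref{lsimple} apply to the $J$-module $V_1$. By (P2), one of the following two cases occurs.

\emph{Case 1: $L_1$ has a nonzero ideal $J$ that either commutes with a nonzero ideal $J'$ (possibly $J'=J$), or is isomorphic to $\Cur\g$.} Let $\cU$ be a small open subspace of $\cJ'$, respectively a small open ideal of $\cJ=X_\ff\tp\g$. Then $V_1^\cU$ is nonzero, finite-dimensional and $\cJ$-stable. Choose a simple $\cJ$-submodule $M'$ in it. By Lemma \ref{lsimple}, $R=V_1[M']$ is finite-dimensional.

The image of $\cJ$ in $\fG$ is an ideal. Let $\fS$ be the stabilizer of $M'$. Lemma \ref{lblattner} gives $V_1=\Ind_\fS^\fG R$, and $\ff\cap\fS=0$ by torsion-freeness. By PBW, $V_1$ is a free $H_\ff$-module on $\Sym(\fG/(\ff+\fS))\tp R$. Since $V_1$ is finite, $\ff+\fS=\fG$.

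\emph{Case 2: $L_1$ embeds in $W(\ff)$.} By (P1), $L_1=H_\ff\tp_{H_\fe}B$ with $B$ primitive. Use the notation of Section \ref{sfilt} for the pair $\fe\subset\ff$. The image of $I^{p+1}\tp_{H_\fe}B$ is an ideal of $\cL_1$. For large $p$ it kills a given nonzero vector of $M$, and hence kills $M$. So the matrix coefficients of $M$ map $B$ into $(H_\ff)_{[p]}$. As the stabilizer of $M$ is $\fG$, Lemma \ref{lstab} gives $\ff=\fe$. Thus $L_1=B$, and (P4) provides $R$, with $\fS=\cN(B)$.

\emph{Uniqueness.} Let $\alpha\neq\alpha'$ be anchors of $V$, with stable subspaces $R$ and $R'$. The filtrations $N_k=(\fil^kH)R$ and $N'_k=(\fil^kH)R'$ exhaust $V$. They are preserved by $\cN_\alpha$ and $\cN_{\alpha'}$ respectively. For some $c\geq0$ we have $N_k\subset N'_{k+c}$ and $N'_k\subset N_{k+c}$ for all $k$.

Choose $y\in\cN_\alpha$ and $0\neq\d\in\dd$ with $y+\d\in\cN_{\alpha'}$, and put $p=2c+1$. Both $(y+\d)^p$ and $(y+\d)^p-\d^p$ map $N_k$ into $N_{k+p-1}$. Hence $\d^{pj}R\subset N_{(p-1)j}$ for all $j$. Now embed $V$ in a free $H$-module. Elements of $N_k$ have degree at most $k$ plus a constant, whereas $\d^{pj}v$ has degree at least $pj$ for $v\neq0$. This is a contradiction for large $j$.
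\end{proof}

\section{Classification of irreducible modules}

\subsection{Enveloping algebras}

\begin{theorem}\label{tmain}
Let $\dd$ be any Lie algebra and $L$ a finite Lie $U(\dd)$-pseudoalgebra. The following modules form a complete and irredundant list of finite irreducible $L$-modules:
\begin{itemize}
\item[(a)] $\alpha^*\Cur T$, for $\alpha\neq0$ and $T$ a finite irreducible $A_\alpha$-module;
\item[(b)] $\cV_\alpha(E,\lambda)$, for any $\alpha$, any finite-dimensional irreducible $\fs_\alpha$-module $E$ and any $\lambda\in Z_\alpha$, such that $\g_\alpha E\neq0$ or $\lambda$ is not current.
\end{itemize}
\end{theorem}
\begin{proof}
The modules in (a) are irreducible by Proposition \ref{pcur}, and those in (b) by Propositions \ref{pirr} and \ref{pfd}. Each has anchor $\alpha$; in case (a) this is (P4). By Theorem \ref{tanchor}, the isomorphism class of a listed module $V$ determines $\alpha$. It then determines the $\dd_\alpha\ltimes\cL$-module $H_\alpha\cdot\soc_\cL V$. In case (a) this module is $T$, and $\cI_\alpha$ kills it. In case (b) its $\cI_\alpha$-socle is $E\tp\kk_\lambda$, which $\cI_\alpha$ does not kill. So the list is irredundant.

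Conversely, let $V$ be finite irreducible, with anchor $\alpha$. Choose a finite-dimensional irreducible $\cN_\alpha$-submodule $R\subset V$; it is continuous. If $\cI_\alpha R\neq0$, then $\cV_\alpha(R)\to V$ is an isomorphism by Proposition \ref{pirr}, and $V$ is as in (b) by Proposition \ref{pfd}.

If $\cI_\alpha R=0$, then $\alpha\neq0$, because $V^\cL=0$. The $\dd_\alpha\ltimes\cL$-module $H_\alpha R$ is killed by $\cI_\alpha$, so it is a finite $A_\alpha$-module. By Lemmas \ref{lsimple} and \ref{lblattner}(ii) it contains an irreducible submodule $T$. This is finite since $H_\alpha$ is Noetherian, and nontrivial since $V^\cL=0$. The nonzero map $\alpha^*\Cur T\to V$ between irreducible modules is an isomorphism.
\end{proof}

\subsection{Simple pseudoalgebras}

Applied to adjoint modules, the theorem also extends the classification of \cite{BDK} to infinite-dimensional $\dd$.

\begin{corollary}\label{csimple}
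Let $\dd$ be any Lie algebra.
\begin{itemize}
\item[(i)] An anchor of $L$ is determined by its kernel.
\item[(ii)] A finite simple Lie $U(\dd)$-pseudoalgebra is isomorphic either to $\Cur\g$, with $\g$ finite-dimensional simple, or to $\Cur B$, with $B$ primitive over a finite-dimensional subalgebra of $\dd$.
\end{itemize}
\end{corollary}
\begin{proof}
(i) If $\alpha\neq0$, the $L$-module $L/\ker\alpha\simeq\alpha^*\Cur A_\alpha$ is irreducible with anchor $\alpha$. Apply Theorem \ref{tanchor}.

(ii) If the simple pseudoalgebra $L$ has a nonzero anchor, use Proposition \ref{pimage}. Otherwise its adjoint module is some $\cV_0(E,\lambda)$ from (b). Here $\lambda=0$, since $L=[L,L]$. So $\g_0\neq0$, and the surjection $L\to\Cur\g_0$ is an isomorphism.
\end{proof}

\begin{theorem}\label{tsimple}
Let $\fe$ be a finite-dimensional subalgebra of any Lie algebra $\dd$, and let $B\subset W(\fe)$ be primitive. A complete and irredundant list of finite irreducible $\Cur B$-modules consists of:
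\begin{itemize}
\item[---] $\Cur T$, where $T$ is a finite irreducible $B$-module;
\item[---] when $B=H(\fe,\chi,\omega)$, the modules $\cV_\alpha(E,\lambda_t)$ of Section \ref{sexc}, where $E$ is a finite-dimensional irreducible $(\fe/\rad\fe)\oplus\fsp(\fe,\omega)$-module and $t\in\ft\setminus\fe$.
\end{itemize}
The finite irreducible modules over $\Cur\g$, with $\g$ finite-dimensional simple, are the $H\tp E$ with $E$ a nontrivial finite-dimensional irreducible $\g$-module.
\end{theorem}
\begin{proof}
These pseudoalgebras are simple, as their adjoint modules are irreducible by Proposition \ref{pcur}. In particular $Z_0=0$. The adjoint module of $\Cur\g$ has anchor zero, while that of $\Cur B$ has the inclusion $\alpha$ as its anchor. By Theorem \ref{tanchor}, no $\Cur\g$ is isomorphic to a $\Cur B$. So $\Cur\g$ has only the zero anchor, with $\g_0=\g$. The anchors of $\Cur B$ are $0$ and $\alpha$, by Corollary \ref{csimple}(i), and $\g_0=\g_\alpha=0$. Now combine Theorem \ref{tmain} with Proposition \ref{pexc}.
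\end{proof}

\subsection{Arbitrary cocommutative Hopf algebras}\label{sgroup}

Let $H=H^\circ\,\#\,\kk[\Gamma]$ with $H^\circ=U(\dd)$, and let $L$ be a finite Lie $H$-pseudoalgebra. We recall the reduction of \cite[Section 5]{BDK}. The space $L$ is a Lie $H^\circ$-pseudoalgebra $L^\circ$ with an action of $\Gamma$. An $L$-module is an $L^\circ$-module with a compatible action of $\Gamma$ such that, for each $a$ and $v$, the $L^\circ$-pseudoaction $(ga)*v$ vanishes for almost all $g\in\Gamma$. This applies in particular to the adjoint module. The pseudoaction of $L^\circ$ is given by those $a_x$ for which $x$ vanishes on $H^\circ g$ for all $g\neq1$. They span a dense subalgebra $\cL^\circ\subset\cL$.

The $H^\circ$-module $L^\circ$ is generated by the elements $ga^i$ and need not be finite. However, for each finite $\Sigma\subset\Gamma$, its quotient $L_\Sigma$ by the ideal generated by the $ga^i$ with $g\notin\Sigma$ is finite. Let $\mathcal X$ be the set of isomorphism classes of finite irreducible $L^\circ$-modules that factor through some $L_\Sigma$. These are classified by Theorem \ref{tmain}.

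The group $\Gamma$ acts on $\mathcal X$ by twisting. The stabilizer $\Gamma_P$ of $P\in\mathcal X$ is finite, since it acts freely on the finite nonempty set of pairs $(g,i)$ with $(ga^i)*P\neq0$. By Lemma \ref{ladm}, the division algebra $\End_{L^\circ}P$ is finite-dimensional, so it equals $\kk$. Hence $\Gamma_P$ acts projectively on $P$, with some multiplier $c_P$. For a projective representation $Q$ of $\Gamma_P$ with multiplier $c_P^{-1}$, put
$$V(P,Q)=\kk[\Gamma]\tp_{\kk[\Gamma_P]}(P\tp Q).$$
Every vector is killed by almost all $ga^i$, so this is an $L$-module.

\begin{theorem}\label{tgroup}
Let $P$ run over representatives of the $\Gamma$-orbits in $\mathcal X$, and $Q$ over the isomorphism classes of irreducible projective representations of $\Gamma_P$ with multiplier $c_P^{-1}$. Then the $V(P,Q)$ form a complete and irredundant list of finite irreducible $L$-modules.
\end{theorem}
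\begin{proof}
We follow Clifford's argument \cite{Cl}. The module $V(P,Q)$ is semisimple over $L^\circ$, with isotypic components $g(P\tp Q)$, $g\in\Gamma/\Gamma_P$. So its $L$-submodules correspond to the subrepresentations of $Q$, and it determines the orbit of $P$ and $Q=\Hom_{L^\circ}(P,V(P,Q))$. It is finite when $Q$ is irreducible. It remains to prove completeness.

Let $V$ be finite irreducible. Choose a simple $\cL$-submodule $M\subset V$ by Lemma \ref{lsimple}, and $0\neq v\in M$. By density, there are $y_1,\dots,y_d\in\cL^\circ$ spanning $\cL$ modulo $\Ann v$. By PBW, $M$ is spanned by monomials in the $y_j$ applied to $v$. For almost all $g$, the elements $(ga^i)_x$ defining the $L^\circ$-pseudoaction of $ga^i$ kill $v$ and commute with all $y_j$. They then kill $M$, and hence $H^\circ V[M]$.

By Lemma \ref{lblattner}(ii) for $\dd\ltimes\cL$, the space $H^\circ V[M]$ contains an irreducible $L^\circ$-submodule $P$. This factors through some $L_\Sigma$, so $\Gamma_P$ is finite as above. Now $V=\sum_g gP$ is semisimple over $L^\circ$, and $V=\kk[\Gamma]\tp_{\kk[\Gamma_P]}V[P]$. Since $V$ is finite over $H$, the module $V[P]$ is finitely generated over $H^\circ\,\#\,\kk[\Gamma_P]$, and so over $H^\circ$. Therefore its direct summand $P$ is finite, and $P\in\mathcal X$. Finally $V[P]=P\tp Q$ with $Q=\Hom_{L^\circ}(P,V)$, and $Q$ is irreducible because $V$ is.
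\end{proof}

\begin{thebibliography}{BDK3}

\bibitem[BDK]{BDK} B.~Bakalov, A.~D'Andrea, V.~G.~Kac, \emph{Theory of finite pseudoalgebras}, Adv. Math. \textbf{162} (2001), 1--140; arXiv:math/0007121.

\bibitem[BDK1]{BDK1} B.~Bakalov, A.~D'Andrea, V.~G.~Kac, \emph{Irreducible modules over finite simple Lie pseudoalgebras I. Primitive pseudoalgebras of type W and S}, Adv. Math. \textbf{204} (2006), 278--346.

\bibitem[BDK2]{BDK2} B.~Bakalov, A.~D'Andrea, V.~G.~Kac, \emph{Irreducible modules over finite simple Lie pseudoalgebras II. Primitive pseudoalgebras of type K}, Adv. Math. \textbf{232} (2013), 188--237.

\bibitem[BDK3]{BDK3} B.~Bakalov, A.~D'Andrea, V.~G.~Kac, \emph{Irreducible modules over finite simple Lie pseudoalgebras III. Primitive pseudoalgebras of type H}, Adv. Math. \textbf{392} (2021); arXiv:2001.04104.

\bibitem[Bl]{Bl} R.~J.~Blattner, \emph{Induced and produced representations of Lie algebras}, Trans. Amer. Math. Soc. \textbf{144} (1969), 457--474.

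\bibitem[CK]{CK} S.-J.~Cheng, V.~G.~Kac, \emph{Conformal modules}, Asian J. Math. \textbf{1} (1997), 181--193.

\bibitem[Cl]{Cl} A.~H.~Clifford, \emph{Representations induced in an invariant subgroup}, Ann. of Math. \textbf{38} (1937), 533--550.

\bibitem[D]{D} A.~D'Andrea, \emph{Irreducible modules over finite simple Lie pseudoalgebras IV. Non-primitive pseudoalgebras}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{24} (2023), 97--140. Numbering refers to arXiv:2005.07470.

\bibitem[R]{R} A.~N.~Rudakov, \emph{Irreducible representations of infinite-dimensional Lie algebras of Cartan type}, Math. USSR Izv. \textbf{8} (1974), 836--866.

\bibitem[XHW]{XHW} M.~Xu, Y.~Hong, Z.~Wu, \emph{Finite irreducible conformal modules of rank two Lie conformal algebras}, arXiv:2105.13651.

\bibitem[XTW]{XTW} M.~Xu, Y.~Tan, Z.~Wu, \emph{On the Lie pseudoalgebra $W(m,\pi,\mathfrak g)$}, J. Lie Theory \textbf{31} (2021), 15--28.

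\end{thebibliography}

\end{document}
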